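\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Nat}{\mathsf{Nat}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\down}{{\downarrow}}

\title{\bf The Constructive Comparison Theorem,\\ Two Charts at a Time}
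\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Zeuner proved, constructively and in Univalent Foundations, that
quasi-compact and quasi-separated schemes can be defined equivalently
as locally ringed lattices or as functors from rings to sets. We give a
simpler proof. The scheme belonging to a functor is built by induction
on an affine cover, and each step is a fibre product of two lattices and
of their rings of sections. We need no realization functor, no passage to
a higher universe and back, and no cocycle condition. The same argument
proves the theorem for schemes of finite presentation over a ring.
\end{abstract}

\section{Introduction}

A scheme can be presented as a space with a sheaf of rings, or by the
functor that sends a ring to the set of points with values in it.
The \emph{comparison theorem} of Demazure and Gabriel
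\cite[Ch.\ I, \S1, no 4.4]{DG} says that both presentations give the same
category. For quasi-compact and quasi-separated schemes (qcqs-schemes),
each presentation has a constructive and predicative counterpart.
Coquand, Lombardi and Schuster \cite{CLS} replace the space by its
lattice of compact opens, and Zeuner and Hutzler \cite{ZH} define
functorial qcqs-schemes by means of the Zariski lattice. Following a
suggestion of Coquand, Zeuner introduced \emph{locally} ringed lattices
and proved the comparison theorem for these two notions in Homotopy Type
Theory and Univalent Foundations (HoTT/UF) \cite[Thm.\ 5.22]{Z}.

Like Demazure and Gabriel, Zeuner assigns a geometric realization to
every functor, and most of his proof concerns this construction.
To make the realization a locally ringed lattice, he has to extend compact
opens from a subfunctor to the whole functor \cite[Lemma 4.31]{Z}.
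The result lives in the next universe, so realization is adjoint to the
functor of points only relative to universe lifting. He then shows that
realization is fully faithful on schemes, and that the realization of
a scheme can be replaced by a small one.

In this paper we show that all of these steps can be dropped.
Write $h_X$ for the functor of points of $X$. A single application of
the Yoneda lemma, extended from affine opens by gluing, shows that a
qcqs-scheme and its functor of points have the same morphisms and the same
compact opens. Now suppose that a Zariski sheaf $F$ is covered by two compact opens
$h_A$ and $h_B$. Their intersection then comes from an open of $A$ and
from an isomorphic open of $B$. Glue $A$ and $B$ along these opens, by
taking a fibre product of lattices and rings, and call the result $X$.
Both $F$ and $h_X$ are pushouts of the same diagram of sheaves, so they are
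isomorphic. Induction on the number of charts finishes the proof.

The techniques are classical, and our contribution is to arrange them so
that little remains to be checked. Representing a functor by gluing its
charts is Grothendieck's method \cite[Tag 01JJ]{Stacks}. In its
usual form it starts from a functor on all schemes, glues all charts at
once using a cocycle condition on triple overlaps, and then verifies that the
glued scheme has the right points. Here the functor is only evaluated on
rings, triple overlaps do not occur, and the verification is the uniqueness of
pushouts. Induction on charts is a standard device for qcqs-schemes
\cite[Tag 08DR]{Stacks}, and the gluing of lattices is studied in
\cite{CLS} and \cite[Prop.\ 1.2.7]{CLQ}. The definitions we use are Zeuner's,
and several of our preparatory lemmas have counterparts in \cite{Z}.
We indicate these and prove all of them, so no result of \cite{Z} is assumed.

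There is also more recent work. Coquand \cite{Unit} reports a
machine-checked proof of the equivalence, also over a base ring, in a
development that includes gluing. The report lists the results without
describing the argument, and we have not compared our proof with the
formal files. Isaev \cite{Isaev} gives a constructive comparison of
a different pair of definitions, namely scheme sites and locally ringed locales.
Lorscheid \cite{Lorscheid} compares functorial and geometric semiring schemes
classically, through refinements of affine presentations.
The paper is organized as follows:

\begin{itemize}
\item In Section~\ref{sec:background} we fix the foundations and recall
  sheaves on lattices and the Zariski lattice.
\item In Section~\ref{sec:lattices} we define qcqs-schemes as locally ringed
  lattices, and glue morphisms and pairs of objects.
\item In Section~\ref{sec:functors} we define functorial qcqs-schemes and
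  prove the one lemma that we need about them.
\item In Section~\ref{sec:comparison} we prove the comparison theorem.
\item In Section~\ref{sec:fp} we treat schemes of finite presentation.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Univalent foundations}

We reason informally in the type theory of \cite{Z}, that is, Martin-L\"of type
theory with univalent non-cumulative universes, set-quotients and
propositional truncation. We assume no resizing, excluded middle or choice.
Fix a universe $\mathsf{Type}_\ell$ and call its types \emph{small}.
Rings are small, commutative and unital. Lattices are bounded and
distributive, and their homomorphisms preserve finite meets and joins.
Finite families may be empty. The only large sets we use are sets of natural
transformations, which already occur in the statement of the theorem.

Existence means mere existence. We use witnesses only to prove
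propositions or to construct uniquely characterized elements, and we pick
only finitely many at a time. As in \cite{Z}, a category need not be
univalent. We use the following fact \cite[Lemmas 9.4.5 and 9.4.7]{HoTT}:
\emph{a fully faithful and essentially surjective functor out of a univalent
category is part of an adjoint equivalence.}

\subsection{Sheaves on a lattice}

A presheaf $\mathcal{F}$ of sets or rings on a lattice $L$ is a \emph{sheaf}
if, whenever $u=u_1\vee\dots\vee u_n$, every family $s_i:\mathcal{F}(u_i)$
that agrees on the meets $u_i\wedge u_j$ comes from a unique $s:\mathcal{F}(u)$.
Composing a sheaf with a lattice homomorphism gives a sheaf. A subset $B$ of
$L$ is a \emph{basis} if every element of $L$ is a finite join of elements of $B$.
The next lemma is a form of \cite[Lemma 1]{CLS}.

\begin{lemma}\label{lem:basis}
  Let $\mathcal{F},\mathcal{G}$ be sheaves on a lattice with a basis $B$. A family of
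  morphisms $\theta_b:\mathcal{F}(b)\to\mathcal{G}(b)$, for $b\in B$, that commutes with
  restrictions extends uniquely to a morphism of sheaves. If all $\theta_b$
  are bijective, the extension is an isomorphism.
\end{lemma}

\begin{proof}
  Let $b,c$ range over $B$. Given $s:\mathcal{F}(u)$, we claim that there is a
  unique $t:\mathcal{G}(u)$ with $t|_b=\theta_b(s|_b)$ for all $b\leq u$.
  Write $u=\bigvee b_i$. The sections $\theta_{b_i}(s|_{b_i})$ and
  $\theta_{b_j}(s|_{b_j})$ agree on every $c\leq b_i\wedge b_j$, hence on
  $b_i\wedge b_j$. So they glue to the only candidate for $t$. For $b\leq u$, the
  sections $t|_b$ and $\theta_b(s|_b)$ agree on every $c\leq b\wedge b_i$, hence are
  equal. By uniqueness, $s\mapsto t$ commutes with restrictions and with ring
  operations, if any. For the last claim, extend the inverses of the $\theta_b$.
\end{proof}

\subsection{The Zariski lattice}

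A \emph{support} on a ring $R$ is a map $d$ from $R$ to a lattice with
\[
  d(0)=0,\quad d(1)=1,\quad d(rs)=d(r)\wedge d(s),\quad d(r+s)\leq d(r)\vee d(s).
\]
We use the following standard facts \cite{Joyal,CLS}, formalized in HoTT/UF in \cite{ZM}.
There is a small lattice $\cL_R$ with a support $D:R\to\cL_R$ through which every
support factors by a unique lattice homomorphism. The \emph{basic opens} $D(r)$ form a
basis, and $D(r)\leq\bigvee D(g_j)$ holds if and only if a power of $r$ lies in
the ideal generated by the $g_j$. There is a sheaf $\cO_R$ of $R$-algebras on $\cL_R$
with $\cO_R(D(r))\cong R[1/r]$ as $R$-algebras. In particular $\cO_R(1)\cong R$.

\section{Schemes as locally ringed lattices}\label{sec:lattices}

\subsection{Locally ringed lattices}

We direct morphisms geometrically and, for brevity, call locally ringed lattices
\emph{spaces}. Thus our category $\Spc$ is the category $\mathsf{LRDL}_\ell^{op}$ of \cite{Z}.

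\begin{definition}
  A \emph{space} $X$ consists of a small lattice $L_X$ of \emph{opens}, a sheaf of
  rings $\cO_X$ on it, and for each open $u$ a support $\cD$ from $\cO_X(u)$ to
  the lattice $\down u$ of opens below $u$, such that for $s:\cO_X(u)$ and $w\leq u$
  \begin{equation}\label{eq:inv}
    w\leq\cD(s)\quad\Longleftrightarrow\quad s|_w\text{ is a unit}.
  \end{equation}
  A \emph{morphism} $f:X\to Y$ consists of a lattice homomorphism $f^*:L_Y\to L_X$
  and ring homomorphisms $f^*:\cO_Y(w)\to\cO_X(f^*w)$ that commute with restrictions
  and satisfy $f^*\cD(s)=\cD(f^*s)$.
\end{definition}

Condition \eqref{eq:inv} determines $\cD$. It also implies that, for $w\leq u$,
\begin{equation}\label{eq:res}
  \cD(s|_w)=\cD(s)\wedge w,
\end{equation}
because the same opens lie below both sides.

\begin{example}
  The pair $\Spec R:\equiv(\cL_R,\cO_R)$ is a space. Let $s$ be a section over
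  $u=\bigvee D(r_i)$ that restricts to $a_i/r_i^{n_i}$ on $D(r_i)$, and put
  $\cD(s):\equiv\bigvee D(r_ia_i)$. On a basic open $D(g)\leq D(r_i)$, the section $s$
  is a unit if and only if $D(g)\leq D(a_i)$. Local inverses are unique and
  therefore glue. This gives \eqref{eq:inv}, and with it independence of the choices.
  By \eqref{eq:res} the support axioms can be checked on basic opens. There
  $\cD(a/r^n)=D(ra)$, so they follow from the axioms for $D$.
\end{example}

\begin{lemma}[cf.\ {\cite[Prop.\ 3.7]{Z}}]\label{lem:univalent}
  The category $\Spc$ is univalent.
\end{lemma}

\begin{proof}
  By \eqref{eq:inv}, being a space is a property of a lattice with a presheaf of
  rings, and every isomorphism of such pairs preserves $\cD$. Isomorphisms of lattices
  correspond to identifications, by the structure identity principle
  \cite[Sec.\ 9.8]{HoTT}. Path induction thus reduces the claim to the univalence of the
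  category of presheaves of rings on a fixed lattice. This holds because
  the category of rings is univalent \cite[Thm.\ 9.2.5]{HoTT}.
\end{proof}

\subsection{Gluing}

An open $u$ of $X$ gives a space $X|_u$ with lattice $\down u$ and the same sections.
Its \emph{inclusion} $X|_u\to X$ sends an open $w$ to $w\wedge u$ and restricts
sections accordingly. This is a morphism by \eqref{eq:res}.

\begin{lemma}\label{lem:open}
  A morphism $f:T\to X$ factors through $X|_u$ if and only if $f^*u=1$, and the
  factorization is unique.
\end{lemma}

\begin{proof}
  The inclusion sends $u$ to the top element, and it is the identity on opens below $u$
  and on their sections. So the condition is necessary, and a factorization must
  be the restriction of $f^*$ to $\down u$. If $f^*u=1$, this restriction is a
  factorization, since $f^*(w\wedge u)=f^*w$ and $f^*(s|_{w\wedge u})=f^*s$.
\end{proof}

Call a presheaf $G$ of small sets on $\Spc$ a \emph{sheaf on $\Spc$} if
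$u\mapsto G(X|_u)$ is a sheaf on $L_X$ for every space $X$. The second example in the
next lemma corresponds to \cite[Lemma 2]{CLS} and \cite[Prop.\ 3.20]{Z}.

\begin{lemma}\label{lem:sheaves}
  The presheaves $X\mapsto L_X$ and $X\mapsto\Spc(X,Y)$, for any space $Y$, are
  sheaves on $\Spc$.
\end{lemma}

\begin{proof}
  Passing to an open subspace, we need only consider covers $1=\bigvee u_i$.
  Let $w_i\leq u_i$ satisfy $w_i\wedge u_j=w_j\wedge u_i$. Then $w:\equiv\bigvee w_j$
  satisfies $w\wedge u_i=\bigvee_j(w_i\wedge u_j)=w_i$. It is the only such open, since every
  open is the join of its meets with the $u_i$.

  Now let $f_i:X|_{u_i}\to Y$ agree on overlaps. For an open $w$ of $Y$, glue the
  $f_i^*w$ to an open $f^*w$. For $s:\cO_Y(w)$, the sections $f_i^*s$ agree on
  $f^*w\wedge u_i\wedge u_j$, so they glue to a section $f^*s$ over $f^*w$.
  These definitions are forced. Each axiom for a morphism is an equation between opens
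  or between sections of $X$, and can be tested on the $X|_{u_i}$. Inclusions
  preserve all operations, so there it becomes the same axiom for $f_i$.
\end{proof}

The following construction takes the place of the realization functor.

\begin{lemma}\label{lem:glue}
  Let $a$ and $b$ be opens of spaces $A$ and $B$, and let $\tau:A|_a\cong B|_b$. There is
  a space $X$ with a cover $1=u\vee v$ and an isomorphism of spans
  \[
    \big(X|_u\leftarrow X|_{u\wedge v}\rightarrow X|_v\big)\;\cong\;
    \big(A\leftarrow A|_a\rightarrow B\big),
  \]
  where the last arrow is $\tau$ followed by the inclusion.
\end{lemma}

\begin{proof}
  Identify $A|_a$ with $B|_b$ along $\tau$ and form the fibre products
  \begin{align*}
    L_X&:\equiv\{\,(p,q):L_A\times L_B\mid p\wedge a=q\wedge b\,\},\\
    \cO_X(p,q)&:\equiv\{\,(s,t):\cO_A(p)\times\cO_B(q)\mid s|_{p\wedge a}=t|_{q\wedge b}\,\}.
  \end{align*}
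  All operations are componentwise, including $\cD(s,t):\equiv(\cD(s),\cD(t))$, which lies
  in $L_X$ by \eqref{eq:res}. A fibre product of sheaves is a sheaf, and an element of a
  fibre product of rings is a unit exactly when both components are.
  So $X$ is a space. The two projections are morphisms $A\to X$ and $B\to X$ that
  agree on $A|_a$.

  Put $u:\equiv(1,b)$ and $v:\equiv(a,1)$, so that $u\vee v=1$ and $u\wedge v=(a,b)$.
  The opens below $u$ are exactly the pairs $(p,p\wedge a)$, and their sections are exactly
  the pairs $(s,s|_{p\wedge a})$. Hence $A\to X$ is an isomorphism onto $X|_u$, under which
  $a$ corresponds to $u\wedge v$. The same holds for $B$, $X|_v$ and $b$.
\end{proof}

\subsection{Spectra and qcqs-schemes}

We include the usual proof of the universal property of the spectrum,
cf.\ \cite[Thm.\ 3.12]{Z}.

\begin{proposition}\label{prop:spec}
  Taking global sections gives a natural bijection
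  \[
    \Spc(X,\Spec R)\;\cong\;\Hom(R,\cO_X(1)).
  \]
\end{proposition}

\begin{proof}
  A homomorphism $\varphi:R\to\cO_X(1)$ makes $\cO_X$ a sheaf of $R$-algebras. A morphism $f$
  inducing $\varphi$ must satisfy $f^*D(r)=\cD(\varphi r)$ and must act on sections by
  $R$-algebra maps. As $\cD\circ\varphi$ is a support, exactly one lattice homomorphism
  $f^*$ meets the first requirement. As $\varphi r$ is a unit on $\cD(\varphi r)$, there is
  exactly one $R$-algebra map $\cO_R(D(r))\to\cO_X(f^*D(r))$. By uniqueness these maps commute with
  restrictions, so by Lemma~\ref{lem:basis} they extend uniquely to all opens.
  By \eqref{eq:res}, it suffices to check $f^*\cD(s)=\cD(f^*s)$ for a section $s=a/r^n$ over a
  basic open $D(r)$. Then both sides equal $\cD(\varphi r)\wedge\cD(\varphi a)$.
\end{proof}

So $\Spec$ is a fully faithful functor from the opposite of the category of rings to $\Spc$,
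where $\Spec\varphi$ is the morphism that induces $\varphi$ on global sections.
On opens, $\Spec\varphi$ sends $D(r)$ to $D(\varphi r)$.

\begin{definition}
  A space is \emph{affine} if it is isomorphic to some $\Spec R$.\footnote{By
  Proposition~\ref{prop:spec}, this is equivalent to the invertibility of the canonical morphism
  $X\to\Spec\cO_X(1)$, which is the definition in \cite{Z}.}
  An open $u$ of $X$ is \emph{affine} if $X|_u$ is.
  A \emph{qcqs-scheme} is a space in which $1$ is a finite join of affine opens.
  These form a full subcategory $\mathsf{QcQsSch}_\ell$ of $\Spc$.
\end{definition}

\begin{corollary}\label{cor:affine}
  The morphism $\Spec R[1/r]\to\Spec R$ is an isomorphism onto $(\Spec R)|_{D(r)}$.
  Consequently, the affine opens of a qcqs-scheme $X$ form a basis, and each $X|_u$ is a qcqs-scheme.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:open} and Proposition~\ref{prop:spec}, morphisms from a space $T$ to
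  $(\Spec R)|_{D(r)}$ correspond to homomorphisms $\varphi:R\to\cO_T(1)$ with $\cD(\varphi r)=1$.
  These are the $\varphi$ that invert $r$, and they also correspond to morphisms
  $T\to\Spec R[1/r]$. This proves the first claim. If the $u_i$ are affine and cover $X$, then
  $u=\bigvee(u\wedge u_i)$, and $u\wedge u_i$ is a finite join of basic opens of $X|_{u_i}$.
\end{proof}

\section{Schemes as functors}\label{sec:functors}

We recall the definitions of \cite{ZH,Z}. A \emph{$\Z$-functor} is a functor $F$ from rings to
small sets. We write $\varphi x$ for $F(\varphi)(x)$, and $\Nat(F,G)$ for the set of natural
transformations. Examples are $\Sp(R):\equiv\Hom(R,-)$ and the functor $\cL$ that sends $R$ to $\cL_R$ and
$\varphi$ to $(\Spec\varphi)^*$.

\begin{definition}
  A $\Z$-functor $F$ is \emph{local} if, whenever $r_1,\dots,r_m$ generate the unit ideal of $R$,
  every family $x_k:F(R[1/r_k])$ that agrees in the sets $F(R[1/r_kr_l])$ comes from a unique
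  $x:F(R)$.

  A \emph{compact open} of $F$ is a natural transformation $U:F\Rightarrow\cL$. The compact opens form
  a lattice under pointwise operations, and each determines a subfunctor
  \[
    \br{U}(R):\equiv\{\,x:F(R)\mid U(x)=1\,\}.
  \]
  We call $U$ \emph{affine} if $\br{U}\cong\Sp(R)$ for some $R$. A \emph{functorial qcqs-scheme}
  is a local $\Z$-functor in which $1$ is a finite join of affine compact opens.
  These form a full subcategory $\mathsf{FunQcQsSch}_\ell$ of the category of $\Z$-functors.
\end{definition}

Note that $\br{U\wedge V}=\br{U}\cap\br{V}$. The only fact we need about $\Z$-functors is that
natural transformations glue. This is \cite[Lemma 4.24]{Z}, where it is credited to
lecture notes of Nieper-Wi{\ss}kirchen. We give a direct proof.

\begin{lemma}\label{lem:natglue}
  Let $F$ be a $\Z$-functor and $G$ a local $\Z$-functor. Then $U\mapsto\Nat(\br{U},G)$ is a sheaf on
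  the lattice of compact opens of $F$.
\end{lemma}

\begin{proof}
  Let $U=\bigvee U_i$, let $\alpha_i:\br{U_i}\Rightarrow G$ agree on overlaps, and let $x:\br{U}(R)$.
  Call $y:G(R)$ a \emph{value at $x$} if $\varphi y=\alpha_i(\varphi x)$ for all $i$ and all
  $\varphi:R\to S$ such that $\varphi x$ lies in $\br{U_i}$. We show that there is exactly one.

  Writing each $U_i(x)$ as a join of basic opens, we obtain generators $r_1,\dots,r_m$ of the unit ideal such
  that the image $x_k$ of $x$ in $F(R[1/r_k])$ lies in some $\br{U_{i(k)}}$. The elements
  $\alpha_{i(k)}(x_k)$ are compatible and glue to a unique $y$, which is the only candidate.
  Given $\varphi$ and $i$ as above, let $x'$ be the image of $x$ in $F(S[1/\varphi r_k])$. There $\varphi y$ and
  $\alpha_i(\varphi x)$ restrict to $\alpha_{i(k)}(x')$ and $\alpha_i(x')$, which are equal.
  The $\varphi r_k$ generate the unit ideal of $S$, so $\varphi y=\alpha_i(\varphi x)$.

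  Let $\alpha(x)$ be the value at $x$. If $y$ is a value at $x$, then $\varphi y$ is a value at $\varphi x$,
  so $\alpha$ is natural. Taking $\varphi$ to be the identity shows that $\alpha$ extends each $\alpha_i$.
  Finally, any natural extension of the $\alpha_i$ sends $x$ to a value at $x$, and hence equals $\alpha$.
\end{proof}

\section{Equivalence of the two definitions}\label{sec:comparison}

\subsection{The functor of points}

The \emph{functor of points} of a space $X$ is the $\Z$-functor
\[
  h_X(R):\equiv\Spc(\Spec R,X),
\]
and $h$ acts on morphisms by composition. Since $\Spec$ is fully faithful, $h_{\Spec R}\cong\Sp(R)$.
An open $u$ of $X$ gives a compact open $\hat u$ of $h_X$, namely $\hat u(x):\equiv x^*u$.
The map $u\mapsto\hat u$ is a lattice homomorphism. By Lemma~\ref{lem:open}, the inclusion
of $X|_u$ induces an isomorphism
\begin{equation}\label{eq:hat}
  h_{X|_u}\;\cong\;\br{\hat u}.
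\end{equation}

\begin{lemma}\label{lem:local}
  If $G$ is a sheaf on $\Spc$, then $G\circ\Spec$ is local. In particular, $\cL$ and all $h_X$
  are local. If $X$ is a qcqs-scheme, then $h_X$ is a functorial qcqs-scheme.
\end{lemma}

\begin{proof}
  If the $r_k$ generate the unit ideal of $R$, then the $D(r_k)$ cover $\Spec R$. By
  Corollary~\ref{cor:affine}, the members of this cover and their overlaps are the subspaces
  $\Spec R[1/r_k]$ and $\Spec R[1/r_kr_l]$. So locality is an instance of the sheaf condition.
  Lemma~\ref{lem:sheaves} gives the second claim, and \eqref{eq:hat} gives the third.
\end{proof}

The next proposition is a case of the comparison lemma for sites \cite[Appendix, \S4]{MM}.
Its proof in our setting is short.

\begin{proposition}\label{prop:yoneda}
  Let $G$ be a sheaf on $\Spc$ and $X$ a qcqs-scheme. Then the map
  \[
    \theta_X:G(X)\to\Nat(h_X,G\circ\Spec),\qquad \theta_X(g)(x):\equiv G(x)(g),
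  \]
  is a bijection.
\end{proposition}

\begin{proof}
  The map $\theta_X$ is defined for every space and is natural in it. For a spectrum it is
  bijective, by $h_{\Spec R}\cong\Sp(R)$ and the Yoneda lemma. By \eqref{eq:hat}, the maps
  $\theta_{X|_u}$ form a morphism
  \[
    G(X|_u)\to\Nat(\br{\hat u},G\circ\Spec)
  \]
  of presheaves on $L_X$. Its source is a sheaf by assumption, and its target is a sheaf by
  Lemmas~\ref{lem:local} and~\ref{lem:natglue}. It is bijective on the affine opens, which form a basis.
  By Lemma~\ref{lem:basis} it is bijective at $u=1$.
\end{proof}

Applying this to the two sheaves of Lemma~\ref{lem:sheaves} gives the following.

\begin{corollary}\label{cor:ff}
  Let $X$ be a qcqs-scheme.
  \begin{enumerate}
  \item Every compact open of $h_X$ is $\hat u$ for a unique open $u$ of $X$.
  \item For every space $Y$, the map $h:\Spc(X,Y)\to\Nat(h_X,h_Y)$ is bijective.
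  \end{enumerate}
\end{corollary}

\subsection{Comparison theorem}

\begin{proposition}\label{prop:surj}
  Let $U_1,\dots,U_n$ be affine compact opens of a local $\Z$-functor $F$. Then there exists a
  qcqs-scheme $X$ with $h_X\cong\br{U_1\vee\dots\vee U_n}$.
\end{proposition}

\begin{proof}
  For every compact open $W$ of $F$, the functor $\br{W}$ is local. Indeed, a compatible family of its
  points glues in $F$, and the equation $W(x)=1$ can be tested locally because $\cL$ is local.

  We argue by induction on $n$. For $n=0$, let $X$ be the spectrum of the zero ring, so that $1=0$ in $L_X$.
  By Lemma~\ref{lem:natglue} for the empty cover, both $\br{0}$ and $h_X$ are initial among
  local functors. Hence they are isomorphic.

  For $n>0$, put $U:\equiv U_1\vee\dots\vee U_{n-1}$ and $V:\equiv U_n$. By induction and because $V$ is affine,
  there are qcqs-schemes $A$ and $B$ with isomorphisms $\alpha:h_A\cong\br{U}$ and $\beta:h_B\cong\br{V}$.
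  By Corollary~\ref{cor:ff}(1), we have $V\circ\alpha=\hat a$ and $U\circ\beta=\hat b$ for opens $a$ of $A$
  and $b$ of $B$. By \eqref{eq:hat}, $\alpha$ and $\beta$ restrict to isomorphisms
  \[
    h_{A|_a}\;\cong\;\br{U\wedge V}\;\cong\;h_{B|_b}.
  \]
  Both $A|_a$ and $B|_b$ are qcqs-schemes, so by Corollary~\ref{cor:ff}(2) the composite comes from an
  isomorphism $\tau:A|_a\cong B|_b$. Let $X$, $u$ and $v$ be given by Lemma~\ref{lem:glue}.
  Then $X$ is a qcqs-scheme, as it is covered by copies of $A$ and $B$, and we have a commutative diagram
  \[
  \begin{tikzcd}
    \br{U} & \br{U\wedge V}\ar[l]\ar[r] & \br{V}\\
    h_A\ar[u,"\cong"]\ar[d,"\cong"'] & h_{A|_a}\ar[l]\ar[r]\ar[u,"\cong"]\ar[d,"\cong"'] & h_B\ar[u,"\cong"]\ar[d,"\cong"']\\
    \br{\hat u} & \br{\hat u\wedge\hat v}\ar[l]\ar[r] & \br{\hat v}
  \end{tikzcd}
  \]
  By Lemma~\ref{lem:natglue}, in the category of local functors the pushout of the top row is
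  $\br{U\vee V}$, and the pushout of the bottom row is $\br{\hat u\vee\hat v}\cong h_X$.
  Hence $h_X\cong\br{U\vee V}$.
\end{proof}

\begin{theorem}\label{thm:main}
  The functor $h:\mathsf{QcQsSch}_\ell\to\mathsf{FunQcQsSch}_\ell$ is part of an adjoint equivalence
  of categories.
\end{theorem}

\begin{proof}
  It is well defined by Lemma~\ref{lem:local}, fully faithful by Corollary~\ref{cor:ff}(2) and
  essentially surjective by Proposition~\ref{prop:surj}. Its domain is univalent by
  Lemma~\ref{lem:univalent}.
\end{proof}

\begin{remark}
  The inverse of $h$ has the description given in \cite{Z}. Let $F\cong h_X$ with $X$ a qcqs-scheme.
  Corollary~\ref{cor:ff}(1) identifies $L_X$ with the lattice of compact opens of $F$.
  Proposition~\ref{prop:yoneda}, applied to the sheaf $T\mapsto\cO_T(1)$ and the scheme $X|_u$, identifies
  $\cO_X(u)$ with $\Nat(\br{\hat u},\mathbb{A}^1)$, where $\mathbb{A}^1$ is the forgetful functor.
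  These are the lattice and the rings of the realization of $F$. That they have small copies is thus a
  consequence of the theorem and plays no part in its proof.
\end{remark}

\section{Schemes of finite presentation}\label{sec:fp}

Fix a ring $k$. A variant of the comparison theorem over $k$ is outlined in \cite[Sec.\ 6]{Z}.
There, a qcqs-scheme $\pi:X\to\Spec k$ is \emph{of finite presentation} if $X$ and $\Spec k$ have
finite affine covers $(u_i)$ and $(w_j)$ such that each $u_i$ lies below some $\pi^*w_j$, and
$\cO_k(w_j)\to\cO_X(u_i)$ is of finite presentation whenever $u_i\leq\pi^*w_j$.
Morphisms are taken over $\Spec k$. \emph{Functorial schemes of finite presentation} are defined as in
Section~\ref{sec:functors}, with finitely presented $k$-algebras in place of rings.\footnote{In \cite{Z}
these algebras are given by explicit presentations. The resulting category is weakly equivalent to ours, so it has the
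same set-valued functors \cite[Thm.\ 9.9.4]{HoTT}.}

\begin{lemma}\label{lem:fp}
  A space over $\Spec k$ is a qcqs-scheme of finite presentation if and only if it has a finite cover by
  spectra of finitely presented $k$-algebras.
\end{lemma}

\begin{proof}
  Given such a cover, use the trivial cover of $\Spec k$. Conversely, let $u\leq\pi^*w$ be affine opens with
  $\cO_k(w)\to\cO_X(u)$ of finite presentation. Then $u$ is a finite join of opens $u\wedge\pi^*D(g)$
  with $g:k$ and $D(g)\leq w$. By Corollary~\ref{cor:affine}, such an open is the spectrum of
  $\cO_X(u)[1/g]$. This algebra is finitely presented over
  $\cO_k(w)[1/g]\cong\cO_k(D(g))\cong k[t]/\langle gt-1\rangle$, and hence over $k$.
\end{proof}

\begin{theorem}
  The functor of points over $\Spec k$ is part of an adjoint equivalence between schemes of finite
  presentation and functorial schemes of finite presentation.
\end{theorem}

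\begin{proof}
  By Proposition~\ref{prop:spec}, a space over $\Spec k$ is a space whose sheaf takes values in $k$-algebras,
  and a morphism over $\Spec k$ is one that acts by $k$-algebra maps. Read
  Sections~\ref{sec:lattices}--\ref{sec:comparison} with these spaces and morphisms, and allow only
  finitely presented $k$-algebras as arguments of $\Spec$ and of functors. The rings $\cO_X(u)$ remain
  arbitrary $k$-algebras. By Lemma~\ref{lem:fp}, the qcqs-schemes of this reading are the schemes of finite
  presentation.

  Lemmas~\ref{lem:univalent} and~\ref{lem:open} are proved as before, and Proposition~\ref{prop:spec}
  restricts to $k$-algebra maps. Lemma~\ref{lem:sheaves} holds because $k$-linearity can be tested on a cover,
  and Lemma~\ref{lem:glue} holds because a fibre product of $k$-algebras is a $k$-algebra.
  The remaining proofs form only two kinds of new arguments for $\Spec$ and for functors: the zero ring and
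  localizations $R[1/r]\cong R[t]/\langle rt-1\rangle$ of a given argument $R$. Both are finitely
  presented, so those proofs apply unchanged.
\end{proof}

\section{Conclusion}

The constructive comparison theorem follows from the universal property of the spectrum, the gluing of
morphisms on each side, and one fibre product. The two halves of the proof fit together closely:
the bijections of Corollary~\ref{cor:ff} supply exactly the opens and the isomorphism needed to attach the
next chart. Every locally ringed lattice that occurs is small from the start, which is why a single argument
covers both qcqs-schemes and schemes of finite presentation. The relative adjunction of \cite{Z}
for arbitrary $\Z$-functors remains of independent interest, but the comparison theorem does not depend on it.

\end{document}
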